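\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q} \newcommand{\R}{\mathbb R} \newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C} \newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a} \newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h} \newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l} \newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A} \newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H} \newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bs}{\backslash} \newcommand{\ra}{\rightarrow}

\begin{document}

\title[Modular Symbols and Compact Duals]{Generalised Modular Symbols and the
Compact Duals of Levi Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

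\subjclass{Primary 11F75; Secondary 11F67}

\begin{abstract}
We compute the Hecke invariant component of the modular symbol of any connected
reductive subgroup, at any arithmetic level. It is given by an explicit cycle on
the Tits building, with coefficients in the homology of the compact duals of the
Levi subgroups. This extends the non-vanishing theorems of Speh--Venkataramana
and of Ash--Borel. We also attach a non-vanishing criterion to each parabolic
subgroup. It applies to many semi-simple subgroups whose compact dual class is
zero, and covers base change to a CM field for every split group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semi-simple group over $\Q$ and $H$ a connected reductive
$\Q$-subgroup. Choose a point $o$ of the symmetric space $X$ of $G(\R)$ whose
Cartan involution preserves $H(\R)$, and orient $X$ and $Y=H(\R)^0o$. Put
$D=\dim X$ and $d=\dim Y$.

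\medskip
Let $\Gamma$ be any arithmetic subgroup of $G(\Q)^+=G(\Q)\cap G(\R)^0$. Set
$\Gamma_H=\Gamma\cap H(\R)^0$, $S(\Gamma)=\Gamma\bs X$ and
$S_H(\Gamma)=\Gamma_H\bs Y$. The map $S_H(\Gamma)\ra S(\Gamma)$ is proper
(\cite{A}, 2.7). Integration over $S_H(\Gamma)$ therefore gives the
{\bf generalised modular symbol}
\[[S_H(\Gamma)]\in H^d_c(S(\Gamma))^*=H^{D-d}(S(\Gamma)).\]
Coefficients are complex, and in the presence of torsion the integrals are taken
in the orbifold sense.

\medskip
Two general non-vanishing theorems are known for these classes when $S(\Gamma)$
is not compact. Ash and Borel proved that the symbol of a Levi subgroup is
non-zero for small $\Gamma$ (\cite{A-B}, see also \cite{R-Sp}). For $H$
semi-simple, Speh and Venkataramana \cite{S-V} considered the class
$[\widehat Y]$ of the compact dual of $Y$ in the compact dual $\widehat X$, and
the Borel map $j:H^*(\widehat X)\ra H^*(S(\Gamma))$ given by invariant forms.
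For $G$ simply connected without $\R$-anisotropic $\Q$-factors, they showed that
$j([\widehat Y])$ lies in the Hecke span of the symbol at a suitable congruence
level. Their proof combines the method of \cite{V} for compact quotients with
Franke's description \cite{F} of the Hecke invariants. Nair and Rai \cite{N-R}
later carried that method over to compactifications of $S(\Gamma)$.

\medskip
The class $[\widehat Y]$ is often zero. Indeed it always vanishes when the centre
of $H$ contains a non-trivial $\Q$-split torus (Lemma \ref{central}). Our first
aim is to find the class which takes its place.

For a connected reductive $\Q$-group $L$, let $A_L$ be its maximal $\Q$-split
central torus and $\fa_L$ the Lie algebra of $A_L(\R)$. Let $L^1$ be the identity
component of the common kernel of the rational characters of $L$. Then
$Y=\fa_H\times Y^1$ with $Y^1=H^1(\R)^0o$, and we orient the factors
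accordingly. The volume $v$ of $\Gamma_H\bs Y^1$ is finite. The centraliser $M$
of $A_H$ is a Levi subgroup of $G$. Let $\cP(M)$ be the set of parabolic
subgroups with Levi factor $M$. Parabolic subgroups are always defined over $\Q$,
and $G$ counts as one.

\medskip
For a parabolic subgroup $P$ with Levi quotient $L$, let $X_P$ be the symmetric
space of $L^1$. The cohomology of its compact dual $\widehat X_P$ is the algebra
$I_P$ of $P(\R)^0$-invariant forms on $X_P$. For $P\subset Q$ there is a
restriction map $I_Q\ra I_P$. The {\bf vertices} of $P$ are the maximal proper
parabolic subgroups containing it. We form the augmented oriented chain complex
of the Tits building,
\[C_{r,q}=\bigoplus_{P\text{ with }r\text{ vertices}}H_q(\widehat X_P),
\qquad \partial:C_{r,q}\ra C_{r-1,q}.\]
For a group $\Delta$ between $\Gamma$ and $G(\Q)^+$, the $\Delta$-coinvariants
form a finite dimensional complex. We denote its homology in total degree
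$r+q=d$ by $\cH_d(\Delta)$.

Suppose that $A_H=A_M$. The groups $P\in\cP(M)$ correspond to the chambers of
$\fa_H$, and their vertices to the edges of these chambers. Let $\sigma_P$ be the
simplex of $P$, oriented by $\fa_H$. We define the cycle
\[z_H=\sum_{P\in\cP(M)}\sigma_P\otimes[\widehat {Y^1}].\]
Here the fundamental class $[\widehat{Y^1}]\in I_P^*$ is normalised to be
evaluation on the positive unit multivector $\eta$ tangent to $Y^1$. If $H$ is
semi-simple, then $M=G$ and $z_H=[\widehat Y]$.

Let $J_P\subset I_P$ be the ideal of forms which restrict to zero in $I_R$ for
all $R\subsetneq P$. We call a totally geodesic subspace of $X_P$
{\bf essential} if some element of $J_P$ restricts to a non-zero form of top
degree on it. By \cite{F}, this says that its compact dual class is not killed by
the Borel map of $X_P$.

\medskip
Finally, let $\Xi=\Xi^{-1}$ be a finite subset of $G(\Q)^+$ containing $1$. Let
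$T$ be the Hecke operator which averages over $\Gamma\Xi\Gamma/\Gamma$, and
$\Delta$ the group generated by $\Gamma$ and $\Xi$. We call $T$ {\bf ample} if,
for every $P$, the closure of the image of $\Delta\cap P$ in the isometry group
of the non-Euclidean factor of $X_P$ contains the identity component. This holds
as soon as $\Xi$ is large enough.

\begin{theorem}\label{main}
If $A_H\neq A_M$, then $[S_H(\Gamma)]=0$. If $A_H=A_M$, the following hold.

(1) For every arithmetic $\Gamma$ there is a linear map
$\rho:H^{D-d}(S(\Gamma))\ra\cH_d(\Gamma)$, independent of $H$, such that
$\rho([S_H(\Gamma)])=v\,z_H$. Thus $[S_H(\Gamma)]\neq0$ whenever $z_H\neq0$ in
$\cH_d(\Gamma)$.

(2) If $Y^1$ is essential in $X_P$ for $P\in\cP(M)$, then $z_H\neq0$ in
$\cH_d(\Gamma)$ for all sufficiently small congruence subgroups $\Gamma$.
Otherwise $z_H=0$ in $\cH_d(\Gamma)$ for every $\Gamma$.

(3) Let $T$ be ample. The Borel map extends, up to Poincar\'e duality and a
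constant factor, to an isomorphism $j$ from $\cH_d(\Delta)$ onto the space of
$T$-fixed vectors in $H^{D-d}(S(\Gamma))$, and
\[\lim_{n\ra\infty}T^n[S_H(\Gamma)]=v\,j(z_H).\]
The $T$-fixed vectors in the span of the Hecke translates of $[S_H(\Gamma)]$
under $\Delta$ are exactly the multiples of $j(z_H)$. There is a non-zero one if
and only if $z_H\neq0$ in $\cH_d(\Delta)$.
\end{theorem}

For $H$ semi-simple, (3) gives Theorem 1 of \cite{S-V}, without the assumptions
made there on $G$ and $\Gamma$. For $H=M$, (1) and (2) give the theorem of Ash
and Borel. The fact that the invariant forms of the Levi subgroups compute the
Hecke invariants is due, for congruence subgroups, to Franke \cite{F}. The new
point is the evaluation of all these classes on all modular symbols, which is
done in section 2. In section 3 we deduce the version of Franke's theorem that we
need from a result of Zucker.

\medskip
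In section 4 we prove a criterion which goes beyond that of \cite{S-V} for
semi-simple $H$ as well. For a Levi subgroup $L$, let $L^\dagger$ be the identity
component of the Zariski closure of an arithmetic subgroup of $L$. It is normal
in $L$.

\begin{theorem}\label{parabolic}
Let $P=LN$ be a parabolic subgroup with $A_L\subset H$. Put $H_L=H\cap L$, and
let $Y_P$ be the image of $Y$ in $X_P$. Assume that

(a) $Y_P$ is essential in $X_P$;

(b) some closed $L^\dagger$-invariant form $\nu\in\wedge^*\fn_\C^*$ restricts to
a non-zero form of top degree on $\fn\cap\fh$;

(c) either $L^\dagger\subset H$, or $H(\R)^0$ meets every connected component of
$(L^\dagger H_L)(\R)$.

Then for all sufficiently small congruence subgroups $\Gamma$, the symbol
$[S_H(\Gamma)]$ is non-zero, and so is its restriction to $\Gamma\cap P$.
\end{theorem}

The criterion of \cite{S-V}, where $G(\R)$ is connected, is the case $P=G$. The
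applications are proved in sections 5 and 6. Theorem \ref{main} decides when no
passage to a subgroup is needed in the theorem of Ash and Borel.

\begin{theorem}\label{levi}
Let $G$ be a simply connected Chevalley group and $H$ a standard Levi subgroup.
The following are equivalent.

(i) $[S_H(\Gamma)]\neq0$ for every arithmetic subgroup $\Gamma$.

(ii) $[S_H(G(\Z))]\neq0$.

(iii) The normaliser of $H$ in $G(\Z)$ preserves the orientation of $Y$.
\end{theorem}

For $SL_n(\Z)$, the corresponding non-zero classes were found with Hopf algebra
methods by Ash, Miller and Patzt \cite{A-M-P}; see also \cite{B-C-G-P}. The
non-vanishing in the next theorem was proved in \cite{S-V} for $H_0=SL_{2n+1}$.
Already for $SL_{2n}$ one has $[\widehat Y]=0$.

\begin{theorem}\label{base}
Let $H_0$ be any split, simply connected, almost simple group over a totally real
field $F$, and $E/F$ a CM extension. Put $G=R_{E/\Q}H_0$ and $H=R_{F/\Q}H_0$.
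For some congruence subgroup $\Gamma$, the symbol $[S_H(\Gamma)]$ is non-zero
and generates an infinite dimensional $G(\A_f)$-module.
\end{theorem}

For unitary groups, infinite dimensionality is treated in Theorem 5 of \cite{S-V}
for $p=1$ and $m\geq q-2$, in the following notation.

\begin{theorem}\label{unitary}
Let $G=SU(p,q)$, with $p,q\geq1$, be the group of the form $\sum\pm|z_i|^2$ over
an imaginary quadratic field. Let $H$ be $SO(p,q)$, or $SU(p,m)$ with
$2\leq m<q$. For some congruence subgroup $\Gamma$, the symbol $[S_H(\Gamma)]$
generates an infinite dimensional $G(\A_f)$-module.
\end{theorem}

Theorem \ref{main} gives a necessary and sufficient condition for the invariant
component to be non-zero. For the symbol itself our conditions are in general
only sufficient: a non-separating closed geodesic on a modular curve satisfies
none of them.

\section{Invariant forms and their periods}

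\subsection{Notation}
In this section $G$ may be any connected reductive $\Q$-group with $A_G=1$. Let
$B$ be the trace form of a faithful rational representation. It defines the
metrics on $X$ and on all the $X_P$. Let $\pi_P:X\ra X_P$ be the projection.

Given $P$ and $x\in X$, there is a unique real Levi subgroup of $P$ stable under
the Cartan involution at $x$. We identify it with the Levi quotient. Its orbit
through $x$ is a product $\fa_P\times X_P$, where $\fa_P$ is the Lie algebra of
its $\Q$-split centre. We call this orbit a {\bf Levi section} of $P$. The group
$P(\R)^0$ permutes the Levi sections transitively. For $P\subset Q$, the map
$I_Q\ra I_P$ is the pull-back along $\{0\}\times X_P\subset X\ra X_Q$.

A coefficient system $W$ consists of spaces $W_P$, transitive maps $W_Q\ra W_P$
for $P\subset Q$, and a compatible action of $G(\Q)$. An element $x$ of $C^r(W)$
assigns, in an alternating way, a vector $x_\sigma\in W_P$ to each ordering
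$\sigma=(Q_1,\dots,Q_r)$ of the vertices of a parabolic subgroup $P$. Let
$\delta$ be the simplicial coboundary. If the $W_P$ are complexes, then $C(W)$
denotes the total complex, with differential $\mathbf d=(-1)^rd-\delta$ on
$C^r(W)$. We give $I_P$ the zero differential. Then $H^d(C(I)^\Delta)$ is dual to
$\cH_d(\Delta)$.

Note that $z_H$ is indeed a cycle. Each wall in $\fa_M$ bounds two chambers,
which induce opposite orientations on it, and both carry the coefficient
``evaluation on $\eta$''.

\begin{lemma}\label{central}
The restriction of $\omega\in I_G$ to a Levi section $\fa_P\times X_P$ is pulled
back from $X_P$. In particular $[\widehat Y]=0$ if $A_H\neq1$.
\end{lemma}

\begin{proof}
Let $\fg=\fk\oplus\fp$ and $\theta$ be the Cartan decomposition and involution at
a point of the section, and $\fl$ the $\theta$-stable Levi subalgebra. We must
show that $\omega(Z\wedge\xi)=0$ for $Z\in\fa_P$ and
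$\xi=y_1\wedge\dots\wedge y_q$ with $y_j\in\fl\cap\fp$.

Let $V$ be a weight space of $\fa_P$ in the nilradical, of weight $\alpha$. Let
$(e_i)$ be a basis of $V$, orthonormal for $-B(\cdot,\theta\cdot)$. Put
$k_i=e_i+\theta e_i$ and $p_i=e_i-\theta e_i$. For $y\in\fl\cap\fp$ the matrix
$(y_{li})$ of $\mathrm{ad}\,y$ on $V$ is symmetric, and
$[y,k_i]=\sum_ly_{li}p_l$. Hence $\sum_ip_i\wedge[k_i,y]=0$. It follows that
\[\sum_ik_i\cdot(p_i\wedge\xi)=Z_\alpha\wedge\xi,\qquad
Z_\alpha=\sum_i[k_i,p_i]\in\fl\cap\fp.\]
As $\omega$ is $\fk$-invariant, $\omega(Z_\alpha\wedge\xi)=0$. For $y\in\fl$ we
have $B(Z_\alpha,y)=2\,\mathrm{tr}(\mathrm{ad}\,y|V)$, and this is the
differential of a rational character of the Levi quotient. So $Z_\alpha$ lies in
$\fa_P$ and is dual to a non-zero multiple of $\alpha$. Since $A_G=1$, these
vectors span $\fa_P$.
\end{proof}

Let $\cA_P$ be the complex of $P(\R)^0$-invariant forms on $X$ whose restriction
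to a Levi section is pulled back from $X_P$. These forms have constant norm.
Lemma \ref{central}, applied to $X_Q$, shows that $\cA_Q\subset\cA_P$ for
$P\subset Q$. Restriction to Levi sections gives a map of coefficient systems
$\cA\ra I$, which we write $x\mapsto\bar x$.

\begin{lemma}\label{qis}
The maps $\cA_P\ra I_P$ and $C(\cA)^\Gamma\ra C(I)^\Gamma$ are
quasi-isomorphisms.
\end{lemma}

\begin{proof}
The first map has the section $\pi_P^*$. Write $X$ as a quotient of $P(\R)^0$, so
that invariant forms are elements of $\wedge^*(\fn\oplus(\fl\cap\fp))^*$. The
kernel consists of those in the ideal generated by $\fn^*$. Take $Z\in\fa_P$
positive on all the weights in $\fn$. Right translation by $\exp\R Z$ is a flow
on $X$ commuting with $P(\R)^0$. Both the contraction $\iota_Z$ and the Lie
derivative $d\iota_Z+\iota_Zd$ preserve the kernel. The latter is invertible on
it, because its eigenvalues are, up to sign, non-empty sums of weights of $\fn$
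evaluated at $Z$. So the kernel is acyclic.

The group $\Gamma\cap P$ fixes the vertices of $P$ and acts on $\cA_P$ through a
finite quotient. The second assertion follows.
\end{proof}

\subsection{Truncation}
Let $P_0$ be a minimal parabolic subgroup and $\fa_0$ the Lie algebra of a
maximal $\Q$-split torus in $P_0$. Let $\alpha_i$ be the simple roots, $\fa_0^+$
the closed chamber and $Q_i$ the corresponding vertices of $P_0$. Define $Z_0$ by
$\alpha_i(Z_0)=1$ for all $i$. Let $\varpi_i$ be $\kappa_i$ times the sum of the
roots in the nilradical of $Q_i$, with $\kappa_i>0$ chosen so that
$\varpi_i(Z_0)=1$.

A {\bf sector} is a set $\exp(\fa_0^+)\Omega$ with $\Omega\subset X$ compact, for
some choice of $P_0$ and $\fa_0$. Every Siegel set lies in a sector. So by
reduction theory \cite{B}, finitely many sectors cover $S(\Gamma)$.

Fix a $\Gamma$-stable lattice in $\wedge^*\fg_\Q$ and a Euclidean norm invariant
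under the stabiliser of a point $x_0\in X$. For $Q$ conjugate to $Q_i$, let $e_Q$
be a primitive lattice vector in the top exterior power of the nilradical of $Q$.
Put
\[b_Q(gx_0)=-\kappa_i\log\|g^{-1}e_Q\|,\qquad b=\max_Qb_Q.\]
The family $(b_Q)$ is $\Gamma$-equivariant and uniformly Lipschitz. For each $t$
the sets $\{b_Q\geq t\}$ form a locally finite family. The next lemma is a form
of the reduction theory behind Arthur's truncation; compare \cite{Sa}. (If $G$ is
anisotropic there are no vertices, and no truncation is needed.)

\begin{lemma}\label{reduction}
There is an $\epsilon>0$ such that the following hold for the points
$x=\exp(Z)y$, $Z\in\fa_0^+$, $y\in\Omega$, of any given sector.

(1) $b(x)=\max_i\varpi_i(Z)+O(1)$. Hence the sets $\{b\leq t\}$ are compact
modulo $\Gamma$.

(2) If $b(x)$ is large enough and $b_Q(x)\geq(1-\epsilon)b(x)$, then $Q=Q_i$ for
some $i$, and $\alpha_i(Z)\geq\epsilon\,b(x)$.
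\end{lemma}

\begin{proof}
Clearly $b_{Q_i}(x)=\varpi_i(Z)+O(1)$. Let $Q\neq Q_i$ be conjugate to $Q_i$. The
vector $e_Q$ lies in the module generated by $e_{Q_i}$ under the opposite
nilradical, and is not a multiple of $e_{Q_i}$. So it has a non-zero component
whose weight is that of $e_{Q_i}$ minus a non-empty sum of roots of the
nilradical. The weight spaces are rational, so the norm of this component is
bounded below. Therefore
\begin{equation}\label{drop}
b_Q(x)\leq\varpi_i(Z)-\kappa_i\alpha_i(Z)+O(1).
\end{equation}
This proves (1).

Put $m=\max_i\varpi_i(Z)$. Distinct simple roots have non-positive inner product,
so $\alpha_i=c_i\varpi_i-\sum_{j\neq i}c_{ij}\varpi_j$ with $c_i>0$ and
$c_{ij}\geq0$. Evaluating at $Z-mZ_0$ gives
\[\alpha_i(Z)\geq m-c_i(m-\varpi_i(Z)).\]
If $Q$ is conjugate to $Q_i$ and $b_Q(x)\geq(1-\epsilon)b(x)$, then
$m-\varpi_i(Z)\leq\epsilon m+O(1)$. For $\epsilon$ small and $m$ large we get
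$\alpha_i(Z)\geq m/2$. If also $\epsilon<\kappa_i/2$, then (\ref{drop}) excludes
$Q\neq Q_i$.
\end{proof}

Let $\psi:\R\ra[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Put $u_Q=\psi(b_Q-t)$. For a sequence $\sigma=(Q_1,\dots,Q_r)$ of
distinct vertices put
\[\phi_\sigma=\prod_{Q\notin\sigma}(1-u_Q)\;du_{Q_1}\wedge\dots\wedge du_{Q_r}.\]
On the support of $\phi_\sigma$ we have $b\leq t+1$, and $b_Q\geq t$ for
$Q\in\sigma$. Take $t$ large. By Lemma \ref{reduction}, $\phi_\sigma=0$ unless
$\sigma$ is a simplex, and only boundedly many $\phi_\sigma$ are non-zero at any
point. For $x\in C(\cA)^\Gamma$ we define
\[\Phi_t(x)=\sum_\sigma\phi_\sigma\wedge x_\sigma,\]
where each simplex, including the empty one, is taken with one ordering. This is
a compactly supported form on $S(\Gamma)$, {\bf bounded independently of $t$}.

From $d\phi_\sigma=-\sum_{Q\notin\sigma}\phi_{(Q,\sigma)}$ we get
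$d\Phi_t=\Phi_t\mathbf d$. The same identity holds on $S(\Gamma)\times[t_1,t_2]$
when $t$ is treated as a coordinate. So for a cocycle $x$, the class of
$\Phi_t(x)$ does not depend on $t$. With Lemma \ref{qis} we obtain a map
\[\Phi:H^*(C(I)^\Gamma)\ra H^*_c(S(\Gamma)).\]

\begin{proposition}\label{period}
Suppose that $A_H=A_M$. For every cocycle $x\in C(\cA)^\Gamma$ of total degree
$d$,
\[\int_{S_H(\Gamma)}\Phi_t(x)=v\,\langle z_H,\bar x\rangle.\]
\end{proposition}

\begin{proof}
The left side is independent of $t$, and we compute its limit as $t\ra\infty$.
Let $r=\dim\fa_H$, and write the points of $Y$ as $\exp(Z)y$ with $Z\in\fa_H$ and
$y\in Y^1$. For the finitely many vertices $Q\supset M$, the function $b_Q$ on
$Y$ is an affine function of $Z$ alone. Their maximum grows like $|Z|$. So
$|Z|=O(t)$ on the support of $\Phi_t(x)|_Y$.

By reduction theory for $H^1$, the points of $\Gamma_H\bs Y^1$ at distance more
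than $\sqrt t$ from $o$ have volume $O(e^{-c\sqrt t})$ for some $c>0$. They
contribute $O(t^re^{-c\sqrt t})$, which tends to zero.

Now let $y$ be within $\sqrt t$ of $o$, and put $w=\exp(Z)y$. We claim:

\smallskip
$(*)$ {\it If $Z$ lies in the closed chamber of $P\in\cP(M)$, $b(w)\geq t$ and
$b_Q(w)\geq b(w)-1$, then $Q$ is a vertex of $P$.}
\smallskip

Indeed, replacing $w$ by $\exp(Z)o$ changes all the $b_Q$ by $O(\sqrt t)$. So for
large $t$, Lemma \ref{reduction} applies to $\exp(Z)o$, with $P_0\subset P$ and
$\fa_0\supset\fa_M$. It gives $Q=Q_i$ with $\alpha_i(Z)>0$. Since $Z\in\fa_M$,
this forces $Q\supset P$.

By $(*)$, the value of $\Phi_t(x)$ at $w$ does not change if we omit from its
definition all the vertices which do not contain $M$. For if $b(w)\leq t+1$,
these vertices have $b_Q(w)<t$. If $b(w)>t+1$, some $Q\supset M$ has
$b_Q(w)>t+1$, and both expressions vanish.

After this omission each $\phi_\sigma|_Y$ is pulled back from $\fa_H$. Each
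remaining $x_\sigma$ belongs to $\cA_P$ for some $P\in\cP(M)$. As $Y$ lies in a
Levi section of $P$, the form $x_\sigma|_Y$ is pulled back from $Y^1$. For
reasons of degree, only the simplices $\sigma_P$ with $P\in\cP(M)$ contribute.

It remains to see that $\int_{\fa_H}\phi_{\sigma_P}=1$. The form is supported in
the box where $t\leq b_Q\leq t+1$ for the vertices $Q$ of $P$. There
$Z=tZ_P+O(1)$, where $Z_P$ is the orthogonal projection of $Z_0$ to $\fa_M$, and
$Z_P$ lies in the open chamber of $P$. By $(*)$ all the other $u_Q$ vanish on the
box. So the integral is $\prod_Q\int du_Q=1$.
\end{proof}

\subsection{Parts (1) and (2) of Theorem \ref{main}}
Suppose first that $Z\in\fa_M$ is not in $\fa_H$. The group $HA_M$ is reductive,
so $\Gamma_H\bs(\fa_M\times Y^1)$ maps properly to $S(\Gamma)$. Thus
$S_H(\Gamma)$ bounds the locally finite chain
$(\R_{\geq0}Z+\fa_H)\times(\Gamma_H\bs Y^1)$, and its class is zero.

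Let $A_H=A_M$. Part (1) is Proposition \ref{period}, with $\rho$ the transpose of
$\Phi$.

For (2), fix $P\in\cP(M)$ and suppose that $\omega\in J_P$ has
$\omega(\eta)\neq0$. Small congruence subgroups of a connected $\Q$-group lie in
the identity component of its real points (\cite{D}, 2.0.14, applied to the
reductive quotient). So for small $\Gamma$ the group $\Gamma\cap P$ fixes
$\omega$. Also, for small $\Gamma$ no other member $P'$ of $\cP(M)$ is
$\Gamma$-conjugate to $P$: the elements of $G(\Q_\ell)$ which conjugate $P$ to
$P'$ form a closed set not containing $1$. Place $\omega$ on $\sigma_P$, extend
it equivariantly to the $\Gamma$-orbit of $P$, and extend by zero elsewhere. This
is a cocycle because $\omega\in J_P$. Its value on $z_H$ is $\omega(\eta)\neq0$.

Conversely, let $x\in C^r(I)$ be a cocycle with $\langle z_H,x\rangle\neq0$.
Identify all the $X_P$, $P\in\cP(M)$, with $M^1(\R)^0o$, and put
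$\omega=\sum_Px_{\sigma_P}$. Then $\omega(\eta)\neq0$. Let $M'$ be a maximal
proper Levi subgroup of $M$. Sum the equations $\delta x=0$ over the chambers of
$\fa_{M'}$ on one side of the hyperplane $\fa_M$. The interior walls cancel, and
we find that $\omega$ restricts to zero for $M'$. Hence $\omega\in J_P$, and
$Y^1$ is essential.

\section{A result of Zucker and end of the proof of Theorem \ref{main}}

\subsection{Notation}
Now $G$ is semi-simple. Ample operators exist. Indeed, there are finitely many
$\Gamma$-classes of parabolic subgroups, the rational points of the derived group
of a Levi subgroup are dense in its real points, and a dense subgroup of a
connected semi-simple Lie group contains a finitely generated dense subgroup
\cite{K}.

For neat $\Gamma$, let $\overline S$ be the reductive Borel--Serre
compactification of $S=S(\Gamma)$. Its strata are the spaces
$S_P=(\Gamma\cap P)\bs X_P$, one for each $\Gamma$-class of $P$. The closure
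$\overline S_P$ is the reductive Borel--Serre compactification of $S_P$. Let
$\cL$ be the complex of sheaves on $\overline S$ of smooth forms on $S$ which,
together with their differentials, are $L^p$ locally on $\overline S$.

\begin{theorem}[Zucker \cite{Z}]
If $p$ is finite and larger than a constant depending on $G$, then $\cL$ is a
fine resolution of the constant sheaf $\C$ on $\overline S$.
\end{theorem}

We fix $p\geq2$ so large that this holds for $S$ and for all the $S_P$. A
Euclidean factor of $X_P$ is harmless. A finite cover of $S_P$ is then the
product of a flat torus and a quotient of semi-simple type, and averaging over
the torus is homotopic to the identity by an $L^p$-bounded homotopy.

Let $\cB_P$ be the complex of germs of sections of $\cL$ along $\overline S_P$,
in the direct limit over all neat $\Gamma$. This is a coefficient system. The
restriction of a fine resolution to a closed subset is a soft resolution. So the
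cohomology of $\cB_P$ is
\[V_P=\varinjlim H^*(\overline S_P).\]
It is also the limit of the $L^p$-cohomology groups of the $S_P$.

Near $\overline S_P$, the manifold $S$ is identified with an open subset of
$(\Gamma\cap P)\bs X$. Bounded forms on $S$ are $L^p$, so there is a map
$\cA\ra\cB$. Pull-back by $\pi_P$ maps the $L^p$ resolution on $\overline S_P$ to
the restriction of $\cL$, because the volume density decays exponentially along
the chamber of $\fa_P$. Hence the induced map $I_P=H^*(\cA_P)\ra V_P$ sends
$\omega$ to its $L^p$-cohomology class on $S_P$. It is injective:
$*\bar\omega$ is closed and bounded, $\int\omega\wedge*\bar\omega>0$ for
$\omega\neq0$, and Stokes' theorem holds on a complete manifold for an $L^1$ form
with $L^1$ differential.

\begin{lemma}\label{germs}
The inclusion $\Omega_c(S(\Gamma))\ra C(\cB)^\Gamma$ of the compactly supported
forms is a quasi-isomorphism. Under it, $\Phi$ is the map induced by
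$C(\cA)^\Gamma\ra C(\cB)^\Gamma$. In particular $\Phi$ commutes with all Hecke
operators.
\end{lemma}

\begin{proof}
By taking invariants under a finite group, we may assume that $\Gamma$ is neat.
Let $\cL_!$ be the extension by zero of $\cL|_S$. The sequence of soft sheaves
\[0\ra\cL_!\ra\cL\ra\bigoplus_{\text{one vertex}}\cL|_{\overline S_P}\ra
\bigoplus_{\text{two vertices}}\cL|_{\overline S_P}\ra\cdots\]
is exact: its stalk at a boundary point is the augmented cochain complex of a
simplex. Taking global sections gives the first assertion.

Let $x\in C(\cA)^\Gamma$ be a cocycle. Write $x=\alpha+\mathbf dy$ with $\alpha$
of compact support and $y\in C(\cB)^\Gamma$. Let $\sigma$ be the simplex of $P$.
By Lemma \ref{reduction} (2), the simple roots attached to the vertices of $P$
tend to infinity with $t$ on the support of $\phi_\sigma$. So for large $t$ this
support lies in any given neighbourhood of $\overline S_P$. Then $\Phi_t(y)$ is
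defined, $\Phi_t(\alpha)=\alpha$, and $\Phi_t(x)=\alpha+d\Phi_t(y)$.
\end{proof}

We next put a norm on $V_P/I_P$, in each degree. Give $S_P$ total volume one. Its
$L^p$-cohomology may equally be computed with measurable forms (\cite{G-T},
section 12). As it is finite dimensional, the exact forms are closed in $L^p$. An
element of $V_P/I_P$ is thus a closed affine subspace of a uniformly convex
space, and has a {\bf unique} representative of least norm. Averaging over
covering groups shows that this representative does not depend on the level. The
least norm is a strictly convex norm on $V_P/I_P$, and $G(\Q)$ acts by
isometries. We give $I_P$ its Hermitian norm.

\begin{lemma}\label{maximum}
The powers $T^n$ tend to zero on $C(V/I)^\Gamma$. On $C(I)^\Gamma$ they tend to a
projection onto $C(I)^\Delta$.
\end{lemma}

\begin{proof}
Let $W$ be $I$ or $V/I$. Give the finite dimensional space $C(W)^\Gamma$ the
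supremum norm. Since $T$ is an average of isometries, its norm is at most one.

Suppose that $Tw=\lambda w$ with $|\lambda|=1$ and $w\neq0$. We may assume that
$w$ is homogeneous and supported on one $\Delta$-orbit of simplices. Let $\sigma$
be a simplex where $\|w_\sigma\|$ is largest. By strict convexity,
$(gw)_\sigma=\lambda w_\sigma$ for all $g\in\Gamma\Xi\Gamma$. Taking $g=1$ gives
$\lambda=1$. Moreover the maximum is also attained at each $g^{-1}\sigma$, and
hence on the whole orbit. So $w$ is fixed by $\Delta$. It follows that $T^n$
converges to a projection onto $C(W)^\Delta$.

It remains to show that an element $w\in V_P/I_P$ fixed by $\Delta\cap P$ is
zero. The translations of the Euclidean factor of $X_P$ form a connected group
acting on $\overline S_P$, so they fix $w$ too. By uniqueness, the least norm
representative of $w$, lifted to $X_P$, is invariant under both groups. As $T$ is
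ample, it is invariant under $P(\R)^0$. So it lies in $I_P$, and $w=0$.
\end{proof}

\subsection{Part (3) of Theorem \ref{main}}
The cone of $C(\cA)^\Gamma\ra C(\cB)^\Gamma$ has a $T$-equivariant spectral
sequence with first term $C(V/I)^\Gamma$. By Lemmas \ref{germs} and
\ref{maximum}, all the eigenvalues of $T$ on the kernel and on the cokernel of
$\Phi$ have absolute value less than one. By the second statement of Lemma
\ref{maximum}, $\Phi$ is therefore injective on $H^d(C(I)^\Delta)$, and
\[H^d_c(S(\Gamma))=\Phi\big(H^d(C(I)^\Delta)\big)\oplus
\{\alpha:T^n\alpha\ra0\}.\]

We now dualise; $T$ is its own transpose since $\Xi=\Xi^{-1}$. Let $\rho_\Delta$
be $\rho$ followed by $\cH_d(\Gamma)\ra\cH_d(\Delta)$. We find that $T^n$
converges on $H^{D-d}(S(\Gamma))$, and that $\rho_\Delta$ maps the $T$-fixed
vectors isomorphically onto $\cH_d(\Delta)$. Let $j$ be the inverse.

The map $\rho_\Delta$ is invariant under averaging over any double coset of
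$\Gamma$ in $\Delta$, and $\rho_\Delta([S_H(\Gamma)])=v\,z_H$. So the limit of
$T^n[S_H(\Gamma)]$ is $v\,j(z_H)$. It lies in the span of the Hecke translates,
because that span is finite dimensional and hence closed. As $\rho_\Delta$ maps
the span to $\C z_H$, the span contains no other fixed vectors.

Finally let $\omega'\in I_G$ have degree $D-d$. Its class is fixed by $T$. The
forms $\Phi_t(x)$ are uniformly bounded and converge pointwise to $x_\emptyset$.
By dominated convergence,
\begin{equation}\label{borel}
\int_{S(\Gamma)}\Phi_t(x)\wedge\omega'=\int_{S(\Gamma)}x_\emptyset\wedge\omega'
\end{equation}
for every cocycle $x$. So $\rho_\Delta(\omega')$ is, up to a non-zero constant,
the Poincar\'e dual of $\omega'$ in $H_d(\widehat X)=C_{0,d}$. Thus $j$ extends
the Borel map. This completes the proof of Theorem \ref{main}.

\subsection{Remark}
Since $j$ is injective, (\ref{borel}) shows that the kernel of the Borel map is
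the orthogonal complement of $J_G$. This is the result of Franke mentioned in the
introduction.

\section{Parabolic subgroups and proof of Theorem \ref{parabolic}}

We pair the symbol with a form supported on the face of $P$. The signs are
controlled by separating double cosets, a method which goes back to Millson and
Raghunathan \cite{M-R} and is also used in \cite{A-B} and \cite{R-Sc}.

\subsection{Notation}
The group $P$ is defined by a cocharacter of $A_L\subset H$. Hence $P_H=P\cap H$
is parabolic in $H$, with Levi factor $H_L$ and unipotent radical $N_H=N\cap H$.
Move $o$ within $Y$ so that its Cartan involution inverts $A_L$. Then
\[X=\fa_L\times X_P\times N(\R),\qquad Y=\fa_L\times Y_P\times N_H(\R),\]
where $(Z,y,n)$ stands for $n\exp(Z)y$. Let $\omega\in J_P$ be given by (a). By
Lemma \ref{central} for $L^1$, we have $A_{H_L}=A_L$. So $Y_P$ is the symmetric
space of $H_L^1$.

View $\nu$ as a left invariant form on $N(\R)$. The form $\omega\wedge\nu$ on $X$
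is invariant under $N(\R)L^\dagger(\R)^0$. Orient $\fa_L$, and scale $\nu$ so
that $\omega\wedge\nu$ is a positive volume form on $Y/\fa_L$.

Choose a compact open subgroup $U\subset H(\A_f)$ with
$H(\Q)\cap U\subset H(\R)^0$. Let $\Gamma_0$ be a neat congruence subgroup, and
write $\Lambda_P=\Gamma_0\cap P$ and $\Lambda_H=(\Gamma_0)_H$. We take $\Gamma_0$
so small that $\Lambda_P\subset N(\R)L^\dagger(\R)^0$ and $\Lambda_H\subset U$.
If $L^\dagger\subset H$, we also require that the projection $\Lambda_L$ of
$\Lambda_P$ to $L$ lie in $U$.

Apply section 2 to $L^1$ and $\Lambda_L$. Since $\omega\in J_P$, it is a cocycle
supported on the empty simplex. Let $\beta$ be a closed, compactly supported form
on $\Lambda_L\bs X_P$ representing $\Phi(\omega)$. By Proposition \ref{period},
$\beta$ and $\omega$ have the same integral over the arithmetic quotients of
$lY_P$, for every $l\in L(\Q)$. Let $\kappa$ be a compactly supported form of top
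degree on $\fa_L$ with integral one. Then
\[\alpha=\kappa\wedge\beta\wedge\nu\]
is a closed $d$-form with compact support on $\Lambda_P\bs X$.

\begin{lemma}\label{coset}
Let $\gamma\in G(\Q)$ lie in the product
$\overline{\Lambda_P}\,\overline{\Lambda_H}$ of the closures in $G(\A_f)$. Then
$\gamma=nlh$ with $n\in N(\Q)$, $h\in H(\Q)\cap H(\R)^0$ and
$l\in L(\Q)\cap L^\dagger(\R)^0H(\R)^0$.
\end{lemma}

\begin{proof}
The element $\gamma$ lies in the variety $NL^\dagger H$. So $P\gamma$ is a
rational point of the orbit $P_H\bs H\subset P\bs G$. By the Bruhat decomposition
\cite{B-T}, the subgroup of $H(\Q)$ generated by unipotent elements is transitive
on these rational points. Hence $\gamma=nlh$ with $n$ and $h$ as stated and
$l\in(L^\dagger H_L)(\Q)$. Under the second alternative of (c) we are done, since
$(L^\dagger H_L)(\R)^0=L^\dagger(\R)^0H_L(\R)^0$.

Suppose that $L^\dagger\subset H$. Then $lh\in H(\Q)$ and $\gamma\in N(\A_f)U$.
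Therefore $lh\in N_H(\A_f)U=N_H(\Q)U$, by strong approximation for $N_H$. So
$lh\in H(\R)^0$, and we may replace $(l,h)$ by $(1,lh)$.
\end{proof}

\subsection{Proof of Theorem \ref{parabolic}}
Let $\Gamma\subset\Gamma_0$ be a congruence subgroup, and $\Gamma_P=\Gamma\cap P$.
The pull-back of $[S_H(\Gamma)]$ to $\Gamma_P\bs X$ pairs with $\alpha$ to give
\begin{equation}\label{sum}
\sum_{\gamma\in\Gamma_P\bs\Gamma/\Gamma_H}\;
\int_{(\Gamma_P\cap\gamma\Gamma_H\gamma^{-1})\bs\gamma Y}\alpha.
\end{equation}

By properness, only finitely many double cosets
$\Lambda_P\gamma\Lambda_H\subset\Gamma_0$ are such that $\gamma Y$ meets the
support of $\alpha$. If
$\gamma\notin\overline{\Lambda_P}\,\overline{\Lambda_H}$, the closure of the
double coset is a compact set not containing $1$. It is then disjoint from all
small congruence subgroups. So for small $\Gamma$, Lemma \ref{coset} applies to
every $\gamma$ which contributes to (\ref{sum}).

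For such a $\gamma$ we have $\gamma Y=nlY$. The domain of integration fibres over
the product of $\fa_L$ and an arithmetic quotient of $lY_P$. The fibres are
compact nilmanifolds, and the integral of $\nu$ over them is constant. Hence we
may replace $\beta$ by $\omega$ without changing the integral. On the other hand
$\gamma Y=nl'Y$ as oriented manifolds, for some $l'\in L^\dagger(\R)^0$. So
$\omega\wedge\nu$ is positive on $\gamma Y/\fa_L$. Thus each of these terms is
positive. The term $\gamma=1$ is among them, and (\ref{sum}) is non-zero. This
proves Theorem \ref{parabolic}.

\subsection{Infinite dimensional modules}
Other criteria for a cycle class to be non-invariant are given in \cite{M-R} and
\cite{V2}.

\begin{proposition}\label{infinite}
Let $G$ be simply connected without $\R$-anisotropic $\Q$-factors, and $\Gamma$ a
torsion-free congruence subgroup. Let $G'$ be a $\Q$-subgroup with
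$\fg'+\fh\neq\fg$. Suppose that $[S_H(\Gamma)]$ has non-zero restriction to
$\Gamma\cap G'$, or that $H$ is semi-simple and $j([\widehat Y])$ has. Then
$[S_H(\Gamma')]$ generates an infinite dimensional $G(\A_f)$-module for some
congruence subgroup $\Gamma'\subset\Gamma$.
\end{proposition}

\begin{proof}
Suppose not. Choose a prime $\ell$ at which $G$ splits and such that the closure
of $\Gamma$ is a product $K_\ell K^\ell$. The group $G(\Q_\ell)$ has no proper
open normal subgroup, so it acts trivially on smooth finite dimensional modules.
Hence it fixes all the classes $[S_H(\Gamma')]$.

Let $K_n$ be open subgroups of $K_\ell$ decreasing to the closure of $\Gamma_H$,
and put $\Gamma_n=\Gamma\cap K_n$. The class $[S_H(\Gamma_n)]$ is invariant under
$K_\ell K^\ell$, and its trace to $S(\Gamma)$ is $[S_H(\Gamma)]$. So it is the
pull-back of $[\Gamma:\Gamma_n]^{-1}[S_H(\Gamma)]$. It is also an integral class.

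Let $\xi$ be the restriction of $[S_H(\Gamma)]$ to $\Gamma\cap G'$. Restricting
$[S_H(\Gamma_n)]$ to $\Gamma_n\cap G'$ and taking the transfer, we see that
$\epsilon_n\xi$ is integral, where
\[\epsilon_n=[\Gamma\cap G':\Gamma_n\cap G']\,/\,[\Gamma:\Gamma_n].\]
This number is the Haar measure of $(\Gamma\cap G')K_n$ in $K_\ell$. The
intersection of these sets lies in $G'(\Q_\ell)H(\Q_\ell)$, which has measure
zero because $\dim G'H<\dim G$. Hence $\epsilon_n\ra0$, and $\xi=0$.

The derived groups of the Levi subgroups are simply connected and split at
$\ell$. By strong approximation for them, there is an ample $T$ with
$\Xi\subset G(\Q)\cap K^\ell$. It fixes $[S_H(\Gamma)]$. For $H$ semi-simple,
Theorem \ref{main} then shows that $j([\widehat Y])$ is a multiple of
$[S_H(\Gamma)]$, so it too restricts to zero. This contradicts the hypothesis.
\end{proof}

\subsection{Remark}\label{rem}
In Theorem \ref{parabolic}, suppose that $G$ is simply connected and almost
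$\Q$-simple, and that $P\neq G$ and $H\neq G$. Then Proposition \ref{infinite}
applies with $G'=P$. For if $\fg'+\fh=\fg$, the weights of $A_L$ show that $\fh$
contains the opposite of $\fn$. Being stable under the Cartan involution, it then
contains $\fn$ as well, and these two subalgebras generate $\fg$.

\section{Applications}

\subsection{Example}
We prove Theorem \ref{levi}; here $H=M$. Clearly (i) implies (ii). If an element
of $G(\Z)$ normalises $M$ and reverses the orientation of $Y$, then the symbol
equals its own negative. So (ii) implies (iii).

Assume (iii). The Weyl group has representatives in $G(\Z)$, and the integral
points of the split maximal torus meet every component of $M(\R)$. So the whole
normaliser of $M$ in $G(\R)$ preserves the orientation of $Y$. Fix $P\in\cP(M)$.
The volume form of $X_P$ is then $P(\Q)$-invariant, and it lies in $J_P$ for
reasons of degree. It defines a $G(\Q)$-invariant cocycle $x$ supported on the
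conjugates of $P$. The members of $\cP(M)$ conjugate to $P$ are conjugate to it
under the normaliser of $M$, so each contributes $+1$ to $\langle z_H,x\rangle$.
Theorem \ref{main} (1) now gives (i).

For example, let $G=SL_n$ and let $M$ have blocks $n_1,\dots,n_k$. The group
$GL_m(\R)$ acts on the orientation of the cone of positive forms by
$(\mathrm{sgn}\det)^{m+1}$, and the cone has dimension $m(m+1)/2$. So (iii) says
that the $n_i$ all have the same parity, and that no block size congruent to $1$
or $2$ modulo $4$ is repeated. This agrees with \cite{A-M-P}.

\subsection{Example}
Let $G=Sp_{2g}$ and $H=GL_a\times\prod Sp_{2g_i}$, where $a\equiv3\pmod4$ and
$m=\sum g_i=g-a\geq1$. If there are at least two symplectic factors, $H$ is
neither semi-simple nor a Levi subgroup. We claim that $[S_H(\Gamma)]\neq0$ for
{\bf every} arithmetic $\Gamma$, in particular for $Sp_{2g}(\Z)$.

Here $M=GL_a\times Sp_{2m}$ and $\cP(M)=\{P,P^-\}$. Let $\lambda_i$ be the Chern
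forms of the standard bundle on the Siegel space of genus $m$. The form
$\lambda_m$ restricts to zero for all proper Levi subgroups of $Sp_{2m}$, and
$\lambda_m\lambda_1^{m(m-1)/2}\neq0$ (\cite{S-V}, section 4). By the Whitney
formula, $\lambda_m\lambda_1^k$ with $k=\sum g_i(g_i-1)/2$ is a non-zero form of
top degree on the symmetric space of $\prod Sp_{2g_i}$. Let $\omega$ be its
product with the volume form of $SL_a(\R)/SO(a)$. Then $\omega\in J_P$, and
$\omega$ is $P(\Q)$-invariant because $a$ is odd.

The groups $P$ and $P^-$ are exchanged by an element which centralises $Sp_{2m}$
and acts on $GL_a(\R)/O(a)$ as the geodesic symmetry. It preserves the
orientation of $Y$, since $a(a+1)/2$ is even. So the $G(\Q)$-invariant cocycle
defined by $\omega$ takes the value $2\omega(\eta)\neq0$ on $z_H$.

\subsection{Example}
We prove Theorem \ref{base}. Let $T_0U_0$ be a Borel subgroup of $H_0$, with
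$T_0$ split. Take $P=R_{E/\Q}(T_0U_0)$ and $L=R_{E/\Q}T_0$. Then $A_L\subset H$
and $Y_P=X_P$. As $P$ is minimal, $J_P=I_P$ and (a) holds. The units of $F$ have
finite index in those of $E$. So $L^\dagger\subset H$, and (c) holds.

The algebra $\fn_\C$ is a direct product of copies $\mathfrak u_\tau$ of the Lie
algebra of $U_0$, indexed by the embeddings $\tau:E\ra\C$. Let $\nu$ be the
product of the top degree forms of the $\mathfrak u_\tau$, for $\tau$ in a CM
type. It is closed. It is non-zero on $(\fn\cap\fh)_\C$, which projects
isomorphically onto the product of these factors. The torus $R_{F/\Q}T_0$ acts on
$\nu$ by the norm of a character of $T_0$. This is a rational character, so it is
trivial on $L^\dagger$. Thus (b) holds, and Theorem \ref{parabolic} and Remark
\ref{rem} finish the proof.

\subsection{Remark}
For $H_0=SL_{2n}$, the space $\widehat X$ is a product of copies of $SU(2n)$.
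Conjugation by $\mathrm{diag}(-1,1,\dots,1)$ in one factor is homotopic to the
identity, and reverses the orientation of $\widehat Y$. So $[\widehat Y]=0$. By
Theorem \ref{main}, these symbols have no invariant component at any level,
although they are non-zero for small $\Gamma$.

\section{The Unitary Group}

In this section $G=SU(p,q)$ and $n=p+q$. We prove Theorem \ref{unitary}.

\subsection{The subgroup $SO(p,q)$}
We may assume that $p\leq q$. Let $P$ be the stabiliser of a maximal isotropic
flag spanned by vectors in $\Q^n$. The $\Q$-rank of $H$ and the real rank of $G$
are both $p$. So we can choose $L$ with $A_L\subset H$, the space $X_P$ is a
point, and $L^\dagger=1$. Conditions (a) and (c) hold.

In a suitable basis of $\C^n$, the algebra $\fn_\C$ consists of the strictly
block upper triangular matrices $(x_{ij})$ with block sizes
$(1,\dots,1,q-p,1,\dots,1)$. The algebra $\fh_\C$ is given by
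$x_{ij}=-x_{n+1-j,\,n+1-i}$. The coordinates $x_{ij}$ of $\fn_\C$ with
$i+j\leq n$ restrict to a basis of $(\fn\cap\fh)_\C^*$. Let $\nu$ be their
product. We have
\[dx_{ik}=-\sum_{i<j<k}x_{ij}\wedge x_{jk}.\]
If $x_{ik}$ is a factor of $\nu$, then each non-zero $x_{ij}$ in this sum is
another factor. Hence $d\nu=0$, and (b) holds. Theorem \ref{parabolic} and Remark
\ref{rem} give the result. Note that $[\widehat Y]=0$ when $pq$ is odd, since the
Grassmannian has no cohomology in odd degrees.

\subsection{The subgroup $SU(p,m)$}
Let $c$ be the top Chern form of the dual of the tautological bundle of rank $p$.
The sub-Grassmannian $\widehat Y$ is the zero locus of $q-m$ sections of this
bundle. So $j([\widehat Y])$ is a non-zero multiple of the class of $c^{q-m}$.

Take $G'=SU(p,q-1)$, which contains $H$, so that $\fg'+\fh\neq\fg$. A maximal
proper Levi subgroup of $G'$ is, up to a central torus and isogeny,
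$SL_k(\C)\times SU(p-k,q-1-k)$ with $k\geq1$. On its compact dual the bundle has
a trivial summand of rank $k$. Therefore $c\in J_{G'}$, as in section 5 of
\cite{S-V}. Since $m\geq2$, also $c^{m-1}\in J_{G'}$.

The product $c^{m-1}c^{q-m}=c^{q-1}$ is the class of a point in the compact dual
for $G'$. By (\ref{borel}) for $G'$, the class $c^{q-m}$ restricts non-trivially
to $\Gamma\cap G'$. Proposition \ref{infinite} completes the proof of Theorem
\ref{unitary}.

\end{document}
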